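\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\sm}{\setminus}

\title{\scshape Every non-amenable graph with the Liouville property has an infinite clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a connected locally finite graph whose vertex-isoperimetric profile $f$ satisfies $\sum f(n)^{-2}<\infty$ has either an infinite clique minor or an infinite-dimensional space of bounded Dirichlet harmonic functions. No bound on the degrees is assumed. We also answer a problem of Carmesin and Georgakopoulos in the negative, by constructing a triangulation that can be circle packed in the unit disc but has no roundabout-transient subgraph.
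\end{abstract}

\section{Introduction}

A graph has the \emph{Liouville property} if its bounded harmonic functions are all constant. Benjamini \& Schramm \cite{BS} proved that a transient planar graph of bounded degree never has this property: it even carries a non-constant \emph{Dirichlet harmonic function}, that is, a harmonic function of finite energy. This fails when the degrees are unbounded. Carmesin \& Georgakopoulos \cite{CG} showed that it is restored, for all locally finite planar graphs, if transience is replaced by non-amenability. Some structural hypothesis is needed, since non-amenable Liouville graphs exist \cite{BK}.

We show that both hypotheses of the latter result can be weakened drastically. Planarity can be replaced by the exclusion of any countable minor, and non-amenability by an isoperimetric inequality barely stronger than that of $\Z^2$.

For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Call a function $f:(0,\infty)\to(0,\infty)$ \emph{admissible} if it is non-decreasing and $\sum_{n\ge1}f(n)^{-2}<\infty$. An infinite graph has \emph{summable profile} if there is an admissible $f$ such that
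\[
|\partial S|\ge f(|S|)\qquad\text{for every finite non-empty vertex set } S .
\]
This is the unrooted form of Thomassen's condition for transience \cite{ThIso}. \emph{Non-amenability} is the case $f(x)=\gamma x$. We write $K_{\aleph_0}$ for the countably infinite complete graph.

\begin{thm}\label{main}
Let $G$ be a connected locally finite graph with summable profile and no $K_{\aleph_0}$ minor. Then the space of bounded Dirichlet harmonic functions on $G$ is infinite-dimensional.
\end{thm}

\begin{cor}\label{cor1}
Every connected locally finite non-amenable graph with the Liouville property contains every countable graph as a minor.
\end{cor}

\begin{cor}\label{cor2}
Let $G$ be an infinite connected locally finite graph with the Liouville property that excludes some countable minor. Then for every $\epsilon>0$,
\[
\inf_{2\le |S|<\infty}\ \frac{|\partial S|}{|S|^{1/2}(\log |S|)^{1/2+\epsilon}}=0 .
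\]
\end{cor}

Thus such graphs have isoperimetric dimension at most two, and $\Z^2$ shows that this is best possible. To our knowledge Corollary~\ref{cor2} is new even for planar graphs of unbounded degree, for which \cite{CG} gives $\inf|\partial S|/|S|=0$. Excluded minors were previously considered in connection with transience and the Liouville property in \cite{BCG,CFG}.

For transience it is enough to have an isoperimetric inequality for the connected sets containing a fixed root \cite{ThIso}. It was observed in \cite{CG} that their method does not extend to this setting. In fact the conclusion fails there.

\begin{eg}
Start with a plane rooted tree whose root has three children. For $n\ge1$ let $N_n$ be the number of vertices of level $n$, and give each of them $N_n$ children. Join any two cyclically consecutive vertices of level $n$ by $N_n$ paths of length two. The resulting graph is planar.

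Let $S$ be finite, connected and contain the root, and let $c$ be the total number of children of the tree vertices in $S$. Then $|S|\le 3c$ and $|\partial S|\ge c/2$, so $|\partial S|\ge |S|/6$.

On the other hand, let $h$ be a Dirichlet harmonic function, with energy $E_n$ on the paths added at level $n$. By Cauchy--Schwarz its oscillation on that level is at most $\sqrt{2E_n}$, which tends to zero. So $h$ is constant by the maximum principle.
\end{eg}

The proof in \cite{CG} uses the \emph{roundabout graph} $G^\circ$ of a plane graph $G$. Its vertices are the pairs $(v,e)$ in which $v$ is an end of the edge $e$. We join $(v,e)$ to $(w,e)$ if $e=vw$, and to $(v,e')$ if $e,e'$ are consecutive around $v$. The graph $G$ is \emph{roundabout-transient} if $G^\circ$ is transient. Carmesin \& Georgakopoulos asked whether a triangulation of an open disc can be circle packed in the unit disc exactly when it has a roundabout-transient subgraph. This would have removed the degree bound from a theorem of He \& Schramm \cite{HS}. Our second result settles their problem.

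\begin{thm}\label{second}
Every triangulation of an open disc that has a roundabout-transient subgraph can be circle packed with the unit disc as carrier. The converse is false.
\end{thm}

We now outline the proof of Theorem~\ref{main}. We look for many disjoint transient subgraphs with finite effective conductance between any two. The isoperimetric inequality provides a random ray that is well spread over the vertices (Section~\ref{sec rays}). If there is no $K_{\aleph_0}$ minor, independent copies of this ray cut out a long row of transient \emph{wedges}, in which a path crossing the wedge cannot avoid a ray running along it (Section~\ref{sec wedges}).

Suppose that flows of bounded energy cross a wedge arbitrarily far out. They may meet the rays at vertices of huge degree at almost no cost, so counting intersections gives no contradiction. Instead we use the two paths theorem to construct a stream function for the flow. Together with a coordinate derived from the random rays, it yields a two-parameter family of large finite sets, most of which violate the isoperimetric inequality (Section~\ref{sec basic}). We conclude in Section~\ref{sec proof}. Theorem~\ref{second} is proved independently in Section~\ref{sec cp}.

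\section{Preliminaries}

\subsection{Graphs}

All graphs are simple. A \emph{ray} is a one-way infinite path, and its subrays are its \emph{tails}. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last. A locally finite graph is \emph{1-ended} if deleting any finite vertex set leaves exactly one infinite component. A $K_{\aleph_0}$ minor is an infinite family of disjoint connected vertex sets, any two of which are joined by an edge.

We use the two paths theorem in the following form.

\begin{thm}[Seymour \cite{Sey}; see also Thomassen \cite{Th2}]\label{twopaths}
Let $\ell,b,r,z$ be distinct vertices of a finite graph $H$ that contains no disjoint $\ell$--$r$ and $b$--$z$ paths. Then there are disjoint subsets of $V(H)\sm\{\ell,b,r,z\}$, called \emph{parts}, with the following properties. No edge joins two parts, and each part $A$ has $|\partial A|\le3$. Moreover, the graph $H'$ obtained by deleting each part $A$ and making $\partial A$ complete can be drawn without crossings in a closed disc, with $\ell,b,r,z$ on the boundary in this order.
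\end{thm}

We always choose the parts so that $H'$ has as few vertices as possible. Then
\begin{equation}\label{triangles}
\text{the interior of every triangle of $H'$ is a face.}
\end{equation}
Otherwise the vertices inside the triangle and the parts adjacent to them could be merged into a single part. It follows that each edge of $H'$ lies in at most two triangles.

\subsection{Dirichlet harmonic functions}

The \emph{energy} of a function $F$ on the vertices is $\sum_{xy\in E}(F(x)-F(y))^2$, and that of a flow $\theta$ is $\sum_e\theta(e)^2$. We need two standard facts about a connected locally finite graph; see \cite[Chapters 2 and 9]{LP} or \cite{So}.

First, it is transient if and only if it carries a unit flow of finite energy from a vertex to infinity. It is recurrent if and only if there are finitely supported functions of arbitrarily small energy that equal $1$ at a given vertex.

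Second, if it is transient, then every bounded function of finite energy can be written as $h+u$. Here $h$ is a bounded Dirichlet harmonic function, and $u$ is a limit, pointwise and in energy, of finitely supported functions. This is the \emph{Royden decomposition}.

Call two disjoint subgraphs \emph{separated} if some function of finite energy equals $1$ on one of them and $0$ on the other. The next lemma is a variant of Carmesin's criterion \cite{Car}.

\begin{lem}\label{dimension}
If a connected locally finite graph has $k\ge2$ pairwise separated connected transient subgraphs $A_1,\dots,A_k$, then it has $k$ linearly independent bounded Dirichlet harmonic functions.
\end{lem}

\begin{proof}
By truncating and taking minima we find bounded functions $F_j$ of finite energy that equal $\delta_{ij}$ on $A_i$. Let $h_j$ be their harmonic parts. Take a unit flow $\theta_i$ of finite energy in $A_i$ from a vertex $x_i$, and put
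\[
\Lambda_i(F)=F(x_i)-\sum_{xy\in E}\theta_i(xy)\,(F(x)-F(y)).
\]
This functional vanishes on finitely supported functions, and hence on their limits. So $\Lambda_i(h_j)=\Lambda_i(F_j)=\delta_{ij}$.
\end{proof}

A \emph{random path} $P$ will always have finitely many possible values. Its \emph{energy} is $\sum_e\Pb(e\in P)^2$.

\begin{lem}\label{notsep}
If disjoint subgraphs $A,A'$ of a locally finite graph $G$ are not separated, then for every finite vertex set $X$ there is a random $A$--$A'$ path avoiding $X$ with energy at most $1/4$.
\end{lem}

\begin{proof}
Exhaust $G-X$ by finite subgraphs. Suppose that the effective conductance between $A$ and $A'$ is at most $4$ in each of them. Then a pointwise limit of the minimising $[0,1]$-valued functions, extended to $X$, separates $A$ from $A'$. So in one of these subgraphs the unit current has energy less than $1/4$. It is acyclic, and decomposing it into paths gives the random path.
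\end{proof}

\section{Isoperimetry and diffuse rays}\label{sec rays}

If $f$ is admissible and $c>0$, then so are $cf(x)$, $f(cx)$, $\min(cx,f(x))$ and $\max(f(x)-c,1)$. Admissible functions tend to infinity. We use admissibility through the following length--area estimate; similar arguments appear in \cite{HS,LMS}.

\begin{lem}\label{levels}
Let $g$ be admissible, and let $(J_i)$ be a finite family of compact intervals with $\sum|J_i|^2\le E$. Put
\[
c(s)=\#\{i: s\in J_i\},\qquad n(s)=\#\{i:\min J_i\le s\}.
\]
For every integer $k_0\ge0$, the set of $s$ with $c(s)\ge 2^{k_0}$ and $c(s)\ge g(n(s))$ has measure at most $\sqrt{E\,\sigma_g(k_0)}$, where
\[
\sigma_g(k_0)=\sum_{k\ge k_0}2^{k+1}g(2^k)^{-2}.
\]
The numbers $\sigma_g(k_0)$ are finite and tend to $0$ as $k_0\to\infty$.
\end{lem}

\begin{proof}
Let $T_k=\{s:2^k\le n(s)<2^{k+1}\}$ and $E_k=\sum_i|J_i\cap T_k|^2$, so that $\sum E_k\le E$. Fewer than $2^{k+1}$ of the intervals meet $T_k$. Hence
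\[
\int_{T_k}c(s)\,ds=\sum_i|J_i\cap T_k|\le\sqrt{2^{k+1}E_k}.
\]
Our set therefore meets $T_k$ in measure at most $\sqrt{2^{k+1}E_k}/g(2^k)$. As $n\ge c$, it lies in the union of the $T_k$ with $k\ge k_0$. Now sum over $k$ and apply Cauchy--Schwarz. The last assertion is Cauchy's condensation test.
\end{proof}

A random ray $\rho$ is \emph{diffuse} if $\sum_v\Pb(v\in\rho)^2<\infty$. This property survives passing to a tail and conditioning on an event of positive probability. Two independent diffuse rays almost surely have finite intersection. A connected graph containing a diffuse ray is transient: after conditioning on the first vertex, the expected unit flow along the ray has finite energy.

Given weights $m(v)\ge0$, the \emph{$m$-length} of a path is the sum of the weights of all its vertices.

\begin{lem}\label{diffuse}
Every connected locally finite graph with summable profile contains a diffuse random ray.
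\end{lem}

\begin{proof}
Fix a vertex $o$ and a ball $B$ around it. Among all random $o$--$\partial B$ paths $P$, choose one minimising $E=\sum_v m(v)^2$, where $m(v)=\Pb(v\in P)$. Every $o$--$\partial B$ path has $m$-length at least $E$, since otherwise moving a little probability onto it would decrease $E$.

For $v\in B\cup\partial B$, let $d(v)$ be the least $m$-length of an $o$--$v$ path in $B\cup\partial B$, and put $J_v=[d(v)-m(v),d(v)]$. Let $0<s<E$. The set $S=\{v:d(v)<s\}$ lies in $B$, and $s\in J_v$ for all $v\in\partial S$. If $S$ is empty, then $s\in J_o$. Since $n(s)=|S|+c(s)$, we get $c(s)\ge1$ and $c(s)\ge g(n(s))$, where $g(x)=\min(x/2,f(x/2))$. Lemma~\ref{levels} gives $E\le\sqrt{E\sigma_g(0)}$, that is, $E\le\sigma_g(0)$.

As $B$ grows, a subsequence of these random paths converges in distribution to a random ray, which is diffuse by Fatou's lemma.
\end{proof}

\section{Wedges}\label{sec wedges}

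In this section and the next, $G$ is connected, locally finite and 1-ended, has summable profile with function $f$, and has no $K_{\aleph_0}$ minor.

\subsection{Ray graphs}

The \emph{ray graph} of a finite family $\Qc$ of disjoint rays has vertex set $\Qc$. Two rays $Q,Q'$ are adjacent in it if for every finite $X$ there is a $Q$--$Q'$ path avoiding $X$ and the other rays of $\Qc$. Ray graphs are connected, because $G$ is 1-ended.

A \emph{$t$-star} is a star with $t$ leaves. A \emph{$t$-fork} is a path on $2t+1$ vertices with a leaf attached to its middle vertex. Ray graphs, and the rerouting argument in the next proof, come from the work of Bowler et al.\ \cite{Bow}.

\begin{lem}\label{fork}
There is a $t$ such that no ray graph in $G$ contains a $t$-star or a $t$-fork as a subgraph.
\end{lem}

\begin{proof}
Suppose not. Consider disjoint finite connected sets $B_1,\dots,B_n$ with union $B$, and disjoint rays $R_1,\dots,R_n$ such that $R_i$ starts in $B_i$ and otherwise avoids $B$. We show that, by enlarging the sets and changing the rays, we can add a new pair $(B_{n+1},R_{n+1})$, and we can make any given $B_i$ and $B_j$ adjacent. Repeating these steps yields a $K_{\aleph_0}$ minor.

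Say that $R_i$ \emph{sits on} a ray if the two share a tail. Given at least $n$ disjoint rays $Q_j$, we can make the $R_i$ sit on distinct ones, as follows. We may assume that the $Q_j$ avoid $B$. For all $i,j$ choose $n$ disjoint $R_i$--$Q_j$ paths avoiding $B$. Add initial segments of the $R_i$ that contain the first vertices of these paths. Then add an initial segment of each $Q_j$, up to a vertex $y_j$ beyond all vertices used so far. In the resulting finite graph, no set of fewer than $n$ vertices separates the first vertices of the $R_i$ from the $y_j$. Menger's theorem gives $n$ disjoint paths between these two sets, which we continue along the $Q_j$.

If we do this with $n+1$ rays $Q_j$, a far tail of the unused one provides the new pair.

Next let the $R_i$ sit on distinct members of a family $\Qc$, with $R_i$ on $Q$, and let $Q'$ be adjacent to $Q$. Take a sufficiently distant $Q$--$Q'$ path avoiding the other members. If $Q'$ is unoccupied, we can use this path to move $R_i$ to $Q'$. If $R_j$ sits on $Q'$, we can use it, together with initial segments of $R_i$ and $R_j$, to make $B_i$ and $B_j$ adjacent.

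Take $\Qc$ whose ray graph contains an $n$-star or an $n$-fork. In the first case, seat the rays on the leaves and move $R_i$ to the centre. In the second, seat them on the path and slide them along it until $R_i$ is in the middle. Move $R_i$ to the extra leaf, and slide the others until $R_j$ is in the middle. In both cases $R_i$ and $R_j$ now sit on adjacent rays.
\end{proof}

\subsection{A row of wedges}

Fix $t$ as in Lemma~\ref{fork} and a positive integer $M$. Sample a large finite number of independent copies $\rho_i$ of a diffuse ray. Almost surely they have pairwise finite intersections, and the following holds for all distinct $i,j,k$ and all finite $K$:
\begin{equation}\label{positive}
\begin{minipage}{0.85\textwidth}
the component of $G-K-\rho_i-\rho_j$ containing a tail of $\rho_k$ contains a diffuse random ray.
\end{minipage}
\end{equation}
Indeed, given $\rho_i$ and $\rho_j$, there are only countably many choices for $K$ and the component. So almost surely every such component that contains a tail of $\rho_k$ had positive probability of doing so.

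Fix such an outcome and pass to disjoint tails. Their ray graph is connected and has degrees less than $t$. If we took enough copies, it therefore contains a path $Q_{-L},\dots,Q_L$ with $L=M+2t$. Discard all other rays.

In the ray graph of the remaining family, a ray $Q_a$ with $|a|\le M$ has no neighbours other than $Q_{a\pm1}$. For suppose it is adjacent to $Q_c$ with, say, $c\ge a+2$. Then it is the middle of a $t$-fork, one arm of which is $Q_{a-1},\dots,Q_{a-t}$. If $c>a+t$, the other arm is $Q_{a+1},\dots,Q_{a+t}$ and the leaf is $Q_c$. Otherwise the other arm is $Q_c,\dots,Q_{c+t-1}$ and the leaf is $Q_{a+1}$.

Hence there is a finite set $K$ such that
\begin{equation}\label{steps}
\begin{minipage}{0.85\textwidth}
if a path in $G-K$ visits $Q_a$ with $|a|\le M$, then the next other ray of the family that it visits, if any, is $Q_{a-1}$ or $Q_{a+1}$.
\end{minipage}
\end{equation}
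By enlarging $K$ and passing to tails, we may assume that each $Q_a$ is exactly the part outside $K$ of one of the $\rho_i$.

For $-M\le a$ and $a+2\le c\le M$, the \emph{wedge} $D(a,c)$ is the component of $G-K-Q_a-Q_c$ containing $Q_{a+1}$. It contains $Q_{a+1},\dots,Q_{c-1}$, and by \eqref{steps} it meets no other ray of the family. Consequently $D(a,c)\subseteq D(a',c')$ if $a'\le a$ and $c\le c'$, while the two wedges are disjoint if $c\le a'$. By \eqref{positive}, every wedge contains a diffuse ray and is thus transient.

A \emph{crossing} of $D(a,c)$ is a $Q_a$--$Q_c$ path whose inner vertices lie in $D(a,c)$.

\begin{lem}\label{barrier}
For every ray $R$ in a wedge $D(a,c)$ there is a finite set $X$ such that every crossing of $D(a,c)$ meets $R$ or $X$.
\end{lem}

\begin{proof}
Suppose not. Replace $Q_{a+1},\dots,Q_{c-1}$ by $R$ in our family. In the new ray graph, $Q_a$ is adjacent to $Q_c$. The remaining consecutive rays are still adjacent, since the paths in $G-K$ that witness this avoid $D(a,c)$. The ray $R$ has a neighbour, which can only be $Q_a$ or $Q_c$. So there is a $t$-fork, a contradiction.
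\end{proof}

\section{The basic lemma}\label{sec basic}

\begin{lem}\label{basic}
For every $a$ with $|a|\le M-6$ there is a finite set $X$ such that every random crossing of $D(a-6,a+6)$ avoiding $X$ has energy greater than $1$.
\end{lem}

The proof occupies this section. To simplify notation let $a=0$, and put $D=D(-6,6)$. We assume for a contradiction that every finite set is avoided by some random crossing of $D$ with energy at most $1$.

\subsection{The first coordinate}

Take diffuse rays $\rho^+$ in $D(0,2)$ and $\rho^-$ in $D(-2,0)$. After conditioning on events of positive probability, a single finite set $X_0$ satisfies Lemma~\ref{barrier} for all their values, in their respective wedges. Put
\[
m(v)=\Pb(v\in\rho^+)+\Pb(v\in\rho^-),\qquad E_1=\sum_v m(v)^2<\infty .
\]
Note that $m$ vanishes on $Q_0$ and on $Q_{\pm2}$.

Call a finite set $Z\supseteq K$ \emph{tidy} if it meets each $Q_c$ in a non-empty initial segment, and let $b(Z)$ be the last vertex of $Q_0$ in $Z$. A \emph{detour} for $Z$ is a ray in $D$ that starts at $b(Z)$, otherwise avoids $Z$, and shares a tail with $Q_0$. We claim that there is a tidy $Z\supseteq X_0$ such that
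\begin{equation}\label{nocross}
\text{every detour for $Z$ meets every crossing of $D$ that avoids $Z$.}
\end{equation}
If not, choose tidy sets $X_0\subseteq Z_1\subseteq Z_2\subseteq\cdots$ exhausting $G$, together with detours $R_n$ for $Z_n$ and crossings $P_n$ avoiding $Z_n\cup R_n$. We take $Z_{n+1}$ so large that it contains $P_n$, that $b(Z_{n+1})$ lies on a common tail of $R_n$ and $Q_0$, and that it contains $R_n$ up to this vertex. The segments of the $R_n$ from $b(Z_n)$ to $b(Z_{n+1})$ then combine to a ray in $D$ that misses every $P_n$. This contradicts Lemma~\ref{barrier}.

Fix such a $Z$ and put $b=b(Z)$. For $v\notin Z$, let $d(v)$ be the infimum of the $m$-lengths of the paths in $G-Z$ from $Q_0$ to $v$, and put
\[
J_v=[d(v)-m(v),\,d(v)].
\]
If there is no such path, we read both endpoints as $+\infty$. We have $J_v=\{0\}$ on $Q_0\sm Z$, and
\begin{equation}\label{Jadj}
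\min J_v\le\max J_u\qquad\text{for all adjacent }u,v\notin Z .
\end{equation}
By \eqref{steps}, every path in $G-Z$ from $Q_0$ to $Q_2\cup Q_{-2}$ contains a crossing of $D(0,2)$ or of $D(-2,0)$. Such a crossing meets every value of $\rho^+$, or every value of $\rho^-$, and so has $m$-length at least $1$. Therefore
\begin{equation}\label{Jinside}
\min J_v<1\quad\text{implies}\quad v\in D(-2,2).
\end{equation}

\subsection{A finite plane graph}

Let $U$ be the subgraph of $G$ induced by $D(-5,5)\cup Q_{-5}\cup Q_5$. It is 1-ended. Indeed, after deleting a finite set, one component contains tails of all of $Q_{-5},\dots,Q_5$. Any other component meets $Q_{\pm5}$ in finitely many vertices. It thus has finitely many neighbours in $G$, and is finite because $G$ is 1-ended.

Fix a finite connected set $Y\subseteq (U\sm Z)\cup\{b\}$ that contains $b$ and meets each of $Q_{-1},Q_0,Q_1$ outside $Z$. Now let $N$ be a large integer. Take a random crossing $P$ of $D$, with energy at most $1$, that avoids $Z$, $Y$ and the $N$ vertices following $b$ on $Q_0$. All constants below are independent of $N$ and $P$.

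Let $F$ be the finite set of inner vertices of the possible values of $P$. Form a graph $G_1$ by taking the subgraph of $G$ induced by $(U\sm Z)\cup F\cup\{b\}$ and adding two new vertices $\ell$ and $r$. Join $\ell$ to the second vertex, and $r$ to the penultimate vertex, of each value of $P$. We regard $P$ as a random $\ell$--$r$ path in $G_1$.

The graph $G_1$ is 1-ended. For any $u,v\in F\cup\{\ell,r\}$, the infinite component of $G_1-\{u,v\}$ contains $b$, since $Y$ and one of $Q_{-1},Q_0,Q_1$ avoid $u$ and $v$. Choose a finite set $B\subseteq V(G_1)$ containing $F$, the vertices $\ell,r,b$, and the $N$ vertices following $b$ on $Q_0$. We also require, for all $u,v\in F\cup\{\ell,r\}$ and $x\in F\sm\{u,v\}$, that
\begin{equation}\label{Bprop}
\begin{minipage}{0.85\textwidth}
$B$ contains either the whole component of $x$ in $G_1-\{u,v\}$, or an $x$--$b$ path in $G_1-\{u,v\}$.
\end{minipage}
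\end{equation}
Let $H$ be the finite graph obtained by contracting the infinite component of $G_1-B$ to a vertex $z$. We call the vertices of $H$ other than $\ell,b,r,z$ \emph{ordinary}; they are vertices of $G-Z$.

An $\ell$--$r$ path in $H$ avoiding $b$ and $z$ yields a crossing of $D$ avoiding $Z$. A $b$--$z$ path disjoint from it could be extended inside the contracted component to a detour, contrary to \eqref{nocross}. So Theorem~\ref{twopaths} applies, and gives us parts and a plane graph $H'$.

Replace each passage of $P$ through a part by the edge of $H'$ joining the vertices just before and after it. This gives a random $\ell$--$r$ path $P'$ in $H'$. Many passages might be replaced by the same edge, which could increase the energy. The isoperimetric inequality prevents this in the region that matters.

\begin{lem}\label{energy}
There is a constant $E_2$ such that $\sum_e\Pb(e\in P')^2\le E_2$, where the sum is over the edges of $H'$ with an end in $D(-2,2)$.
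\end{lem}

\begin{proof}
Let $uv$ be an edge of $H'$ with $u\in D(-2,2)$. Suppose that some value of $P$ passes between $u$ and $v$ through a component $A$ of a part. Then $u$ and $v$ are two of the at most three neighbours of $A$ in $H$. Applying \eqref{Bprop} to a vertex $x\in A\cap F$ shows that $z$ is not a neighbour of $A$.

If one of $Q_{-5},\dots,Q_5$ meets $A$, then by following it towards infinity we find an ordinary neighbour of $A$ on it. So $A$ meets at most three of these rays. As $A\cup\{u\}$ is connected, \eqref{steps} gives $A\subseteq D(-5,5)$. Hence every neighbour of $A$ in $G$ is a neighbour of $A$ in $H$ or lies in $Z$.

The edge $uv$ lies in at most two triangles of $H'$. Thus the union of all such components $A$, for the given $u$ and $v$, has at most $4+|Z|$ neighbours in $G$. Since $f$ tends to infinity, the size of this union is at most a constant $C$.

It follows that $\Pb(uv\in P')$ is at most the sum of $\Pb(e\in P)$ over a set of at most $C+1$ edges $e$ of $G$ at $u$. Each edge at $u$ occurs for at most two choices of $v$. By Cauchy--Schwarz we may take $E_2=4(C+1)$.
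\end{proof}

\subsection{The second coordinate}

Consider the expected unit flow along $P'$. Add an edge from $r$ to $\ell$, drawn outside the disc and carrying flow $1$. This gives a circulation in a plane graph. So there is a function $\psi$ on the faces whose jump across each edge is the flow along that edge. No flow passes through $b$ or $z$, and these vertices lie on the faces on the two sides of the new edge. After changing the sign of $\psi$ if necessary and adding a constant, we therefore have $\psi=0$ on all faces at $b$ and $\psi=1$ on all faces at $z$.

For a vertex or edge $x$ of $H'$, let $I_x$ be the smallest interval containing the values of $\psi$ on the faces incident with $x$. Then $|I_e|\le\Pb(e\in P')$, and $I_e\subseteq I_v$ if $v$ is an end of $e$.

For each part $A$, choose a face incident with all vertices and edges of the complete graph on $\partial A$, which is possible by \eqref{triangles}. For $x\in A$, let $I_x$ consist of the value of $\psi$ on that face. Every vertex of $H$ now has an interval, and
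\begin{equation}\label{Iadj}
I_x\cap I_y\ne\emptyset\qquad\text{whenever $x,y$ are adjacent in $H$.}
\end{equation}
If $x$ lies on no value of $P$, then $I_x$ is a single point. Since $I_b=\{0\}$, it follows that $I_x=\{0\}$ for the $N$ vertices following $b$ on $Q_0$.

\subsection{Large sets with small boundary}

Let $s,\tau\in(0,1)$, where $\tau$ is not a value of $\psi$. With $x$ ranging over the ordinary vertices, put
\begin{align*}
T&=\{x:\min J_x\le s,\ \min I_x\le\tau\}, &
S&=\{x:\max J_x<s,\ \max I_x<\tau\},\\
\alpha&=\#\{x\in T: s\in J_x\}, &
\beta&=\#\{x\in T:\max J_x<s,\ \tau\in I_x\}.
\end{align*}
Then $|T|=|S|+\alpha+\beta$. Moreover $|S|\ge N$, because $S$ contains the $N$ vertices following $b$.

Let $y\notin Z$ be a neighbour in $G$ of a vertex of $S$. By \eqref{Jadj} and \eqref{Jinside}, we have $\min J_y<s$ and $y\in D(-2,2)$. As $I_z=\{1\}$, \eqref{Iadj} shows that $y$ was not contracted, and that $y\in T$. The isoperimetric inequality therefore gives
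\[
f(|S|)\le|Z|+\alpha+\beta .
\]
For large $N$ this implies $\alpha+\beta\ge f(|S|)/2$, and hence $\alpha+\beta\ge g(|T|)$ for the admissible function $g(x)=\frac12\min(x,f(x/2))$. So almost every point $(s,\tau)$ of the unit square lies in one of the sets
\[
\Omega_1=\{\alpha\ge g(|T|)/2\},\qquad \Omega_2=\{\beta\ge g(|T|)/2\}.
\]
We show that both have area tending to $0$ as $N\to\infty$.

\medskip\noindent\emph{The set $\Omega_1$.}
Fix $\tau$, and apply Lemma~\ref{levels} to the intervals $J_x$ of the ordinary vertices with $\min I_x\le\tau$ and $d(x)<\infty$. Their squared lengths sum to at most $E_1$, and we have $c(s)=\alpha$ and $n(s)=|T|$. On $\Omega_1$ we thus have $c(s)\ge g(n(s))/2\ge g(N)/2$. So the measure of this section of $\Omega_1$ tends to $0$, uniformly in $\tau$.

\medskip\noindent\emph{The set $\Omega_2$.}
Fix $s$. Consider the edges $e$ of $H'$ that lie on some value of $P'$ and have an ordinary end $u$ with $\max J_u<s$. We apply Lemma~\ref{levels} to their intervals $I_e$. By \eqref{Jinside} and Lemma~\ref{energy}, the squared lengths sum to at most $E_2$.

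As $\tau$ is not a value of $\psi$, each vertex counted by $\beta$ lies in $H'$ and is incident with one of these edges $e$ satisfying $\tau\in I_e$. Hence $c(\tau)\ge\beta/2$. We claim that
\begin{equation}\label{count}
n(\tau)\le c(\tau)+6|T| .
\end{equation}
Let $e=uv$ be one of our edges, with $\max J_u<s$ and $\max I_e<\tau$. Then $u\in T$. Some value of $P$ passes between $u$ and $v$, directly or through a part. Let $y$ be the neighbour of $u$ on this passage. It is ordinary, and $\min J_y<s$ by \eqref{Jadj}.

If $y=v$, then both ends of $e$ lie in $T$. By planarity there are at most $3|T|$ such edges. Otherwise $y$ lies in a part $A$ with $u,v\in\partial A$. The face chosen for $A$ is incident with $e$, so $I_y\subseteq I_e$ and $y\in T$. Each such $y$ accounts for at most three edges. This proves \eqref{count}.

By \eqref{count}, we have $c(\tau)\ge n(\tau)/2$ or $|T|\ge n(\tau)/12$. On $\Omega_2$ we therefore have
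\[
c(\tau)\ge \frac{g(N)}4\qquad\text{and}\qquad c(\tau)\ge\min\Big(\frac{n(\tau)}2,\ \frac14\, g\Big(\frac{n(\tau)}{12}\Big)\Big).
\]
The last expression is an admissible function of $n(\tau)$. So the measure of this section of $\Omega_2$ tends to $0$, uniformly in $s$.

\medskip
By Fubini's theorem, $\Omega_1\cup\Omega_2$ has area less than $1$ when $N$ is large. This contradiction proves Lemma~\ref{basic}.\qed

\section{Proof of the main result}\label{sec proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dimension}, it suffices to find $k$ pairwise separated connected transient subgraphs for every $k$.

If $X$ is finite, then every infinite component of $G-X$ has summable profile, with function $\max(f-|X|,1)$. It is thus transient by Lemma~\ref{diffuse}. Distinct components are separated by their indicator functions, so we are done if the number of infinite components is unbounded as $X$ varies. Otherwise choose $X$ to maximise this number. The infinite components are then 1-ended, and subgraphs that are separated in one of them are separated in $G$. We may therefore assume that $G$ is 1-ended.

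Apply Section~\ref{sec wedges} with $M=14k$. The wedges $D(14j,14j+2)$ with $0\le j<k$ are disjoint, connected and transient. Suppose that two of them, $A=D(a,a+2)$ and $A'=D(a',a'+2)$ with $a<a'$, are not separated.

Let $X\supseteq K$ be a finite set that satisfies Lemma~\ref{basic} for both $D(a-12,a)$ and $D(a+2,a+14)$. By Lemma~\ref{notsep} there is a random $A$--$A'$ path avoiding $X$ with energy at most $1/4$. Each of its values leaves $D(a-12,a+14)$, and so by \eqref{steps} contains a crossing of one of those two wedges. One of the two alternatives has probability at least $1/2$. Conditioning on it gives a random crossing with energy at most $1$, which contradicts Lemma~\ref{basic}.
\end{proof}

Corollaries~\ref{cor1} and~\ref{cor2} follow, because every countable graph is a subgraph of $K_{\aleph_0}$, and the functions $\gamma x$ and $\gamma x^{1/2}(\log(1+x))^{1/2+\epsilon}$ are admissible for all $\gamma>0$.

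\section{Circle packings and roundabouts}\label{sec cp}

We now prove Theorem~\ref{second}. He \& Schramm \cite{HS} showed that every triangulation of an open disc has a circle packing whose carrier is either the plane or the unit disc. So the next lemma gives the first assertion. Its proof uses their test function.

\begin{lem}\label{parabolic}
If a triangulation $G$ has a circle packing whose carrier is the plane, then it has no roundabout-transient subgraph and no diffuse ray.
\end{lem}

\begin{proof}
Choose large radii $R_1,\dots,R_n$ such that no disc of the packing meets two of the annuli $\{R_i\le|x|\le2R_i\}$. Let $F_i$ be the radial function that decreases linearly from $1$ to $0$ across the $i$th annulus and is constant on either side of it. Put $F=\frac1n\sum F_i$.

A disc of radius $r$ that meets the $i$th annulus contains a disc of radius $\min(r,R_i)$ lying in $\{|x|\le4R_i\}$. The oscillation of $F_i$ on it is at most $2\min(r,R_i)/R_i$. By comparing areas, the oscillations $\omega(v)$ of $F$ on the discs satisfy $\sum\omega(v)^2\le64/n$.

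Every ray starting in $\{|x|<R_1\}$ has $\omega$-length at least $1$. Letting $n\to\infty$ and using Cauchy--Schwarz excludes a diffuse ray.

For a subgraph $H$, give the vertex $(v,e)$ of $H^\circ$ the value of $F$ at the tangency point corresponding to $e$. Since $F$ is a monotone function of $|x|$, its total variation around the circle of $v$ is at most $2\omega(v)$. So this finitely supported function has energy at most $256/n$, and every component of $H^\circ$ is recurrent.
\end{proof}

\subsection{The construction}

For $k\ge1$ let $C_k$ be a cycle of length $m_k=2^{k+1}$, whose vertices we call \emph{hubs}. Let $w_k$ be a large integer, to be chosen below, and put $\ell_k=m_{k+1}(w_k+1)$. Let $L_k$ be the triangulated cylinder on $\Z_{\ell_k}\times\{0,\dots,w_k\}$ in which $(x,y)$ is joined to $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$.

Join the $j$th hub of $C_k$ to all $(x,0)\in L_k$ with $x/\ell_k\in[j/m_k,(j+1)/m_k]$. Join the $j$th hub of $C_{k+1}$ to all $(x,w_k)\in L_k$ with $x/\ell_k\in[j/m_{k+1},(j+1)/m_{k+1}]$. Finally, add a vertex adjacent to all of $C_1$. The result $G$ is a triangulation of an open disc.

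Let $\theta$ be uniform in $[0,1)$. Consider the ray that visits, for $k=1,2,\dots$ in turn, the hub $\lfloor\theta m_k\rfloor$ of $C_k$ and the column $\lfloor\theta\ell_k\rfloor$ of $L_k$. It is diffuse, since $\sum_k(1/m_k+(w_k+1)/\ell_k)<\infty$. By Lemma~\ref{parabolic}, $G$ can be packed with the unit disc as carrier, whatever the $w_k$ are.

\subsection{No subgraph is roundabout-transient}

Fix $k$ and put $N=m_k^2$. For an integer $R\ge2$ let
\[
\eta_R(d)=\max\Big(0,\ 1-\frac{\log(1+d)}{\log(1+R)}\Big).
\]
For a non-empty set $X$ in $L_k$, the function $\eta_R(\operatorname{dist}(\cdot,X))$ has energy at most $C|X|/\log R$ in $L_k$, where $C$ is an absolute constant. Put $n_1=1$. For $i=1,\dots,N$, choose an integer $R_i\ge 2$ with $2Cm_kn_i/\log R_i\le1/N$, and put $n_{i+1}=n_i+R_i$. Let $w_k=\max_iR_i$. These numbers depend on $k$ only.

Let $H$ be any subgraph of $G$. The \emph{ports} of a hub of $C_k$ are its $H$-neighbours in $L_k$, listed in their natural order. Let $X_i$ consist of the first $n_i$ and the last $n_i$ ports of every hub of $C_k$. Put $\chi_i=\eta_{R_i}(\operatorname{dist}(\cdot,X_i))$, where distances are taken in $L_k$; if there are no ports, put $\chi_i=0$. Then $\chi=\frac1N\sum_i\chi_i$ has energy at most $1/N$ in $L_k$ and vanishes on the last row.

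Consider the ports $p_1,\dots,p_q$ of one hub. The distance in $L_k$ between vertices of the first row equals their distance along that row. So along the ports $\chi_i$ starts at $1$, decreases, and then increases back to $1$. Thus
\[
\sum_j\big(\chi_i(p_j)-\chi_i(p_{j+1})\big)^2\le2 .
\]
If $\chi_i(p_j)\ne\chi_i(p_{j+1})$, then one of these ports is at distance less than $R_i$ from $X_i$. Hence both lie in $X_{i+1}$, and every later $\chi_{i'}$ equals $1$ on both. So for each $j$ at most one of the $\chi_i$ changes from $p_j$ to $p_{j+1}$, and
\begin{equation}\label{ports}
\sum_j\big(\chi(p_j)-\chi(p_{j+1})\big)^2\le\frac2N .
\end{equation}

Extend $\chi$ to $G$ by the value $1$ on and inside $C_k$, and by $0$ beyond $L_k$. Define a function $\phi$ on $H^\circ$ by
\[
\phi(v,vu)=\begin{cases}\chi(u)&\text{if }v\in C_k,\\ \chi(v)&\text{otherwise.}\end{cases}
\]
Only the edges of $L_k$ and the roundabouts of the hubs in $C_k$ contribute to its energy. At such a hub, $\chi$ equals $1$ on the first and last ports and on all neighbours outside $L_k$. So by \eqref{ports} the energy of $\phi$ is at most $(1+2m_k)/N$, which tends to $0$ as $k\to\infty$.

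The function $\phi$ is finitely supported, and it equals $1$ at any given vertex once $k$ is large. Hence every component of $H^\circ$ is recurrent. This completes the proof of Theorem~\ref{second}.\qed

\begin{rem}
Percolation offers another candidate for a degree-free form of the He--Schramm theorem. For bounded degrees, Li \cite{Li} proved that site percolation with parameter $1/2$ has infinite clusters exactly when the triangulation is transient, and so detects the type of its packing. Conjectures of Benjamini \cite{Ben} and Peled \cite{Pel} suggest that it detects the type for arbitrary degrees too. Our results do not settle this.
\end{rem}

\end{document}
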